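\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dL}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\title[The nonlocal Allen--Cahn equation through singularities]{Optimal convergence rate of the nonlocal Allen--Cahn equation through singularities of volume-preserving mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the nonlocal Allen--Cahn equation converges to volume-preserving mean curvature flow at the optimal rate $O(\eps)$ on time intervals which contain singular times.
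The limit may change its topology finitely often, provided that its singularities are of mean convex or mean concave type and obey explicit curvature bounds.
This covers the successive extinction of droplets.
The initial data need not have the optimal profile, and their energy need not converge to the area.
For smooth flows and data with the optimal profile, we locate the interface up to an error $O(\eps^2)$.
The proof uses barriers which are displaced by the time integral of the Lagrange multiplier, and the mass constraint in turn controls this integral.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns Golovaty's nonlocal Allen--Cahn equation~\cite{Gol}
\begin{equation}\label{eq:AC}
\p_t u_\eps=\Delta u_\eps-\frac1{\eps^2}W'(u_\eps)+\frac{\lambda_\eps}{\eps}\,g(u_\eps)\qquad\text{in }\R^d\times(0,T),
\end{equation}
where $d\ge2$, $W$ is a double-well potential, $g=\sqrt{2W}$, and
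\[
\lambda_\eps(t)=-\frac{\int_{\R^d}\big(\eps\Delta u_\eps-\frac1\eps W'(u_\eps)\big)g(u_\eps)\dL x}{\int_{\R^d}g(u_\eps)^2\dL x}.
\]
Put $\phi(u)=\int_0^ug$ and $\psi_\eps=\phi\circ u_\eps$. The multiplier keeps $\int\psi_\eps\dL x$ fixed.
The equation is a variant of the model of Rubinstein and Sternberg~\cite{RS}, and it dissipates energy:
\begin{equation}\label{eq:diss}
\frac{\mathrm d}{\mathrm dt}E_\eps[u_\eps]=-\int_{\R^d}\eps(\p_tu_\eps)^2\dL x,\qquad
E_\eps[u]=\int_{\R^d}\Big(\frac\eps2|\nabla u|^2+\frac1\eps W(u)\Big)\dL x .
\end{equation}
Its sharp-interface limit is the volume-preserving mean curvature flow
\begin{equation}\label{eq:flow}
V=-H+\lambda\quad\text{on }\Sigma(t)=\p\Omega(t),\qquad \lambda(t)=\frac{1}{\Hd(\Sigma(t))}\int_{\Sigma(t)}H\dL\Hd .
\end{equation}
Singularities are part of the basic behavior of this flow: it describes coarsening, in which small components vanish while large ones grow.

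The known convergence results are of two kinds. Those of the first kind allow singularities but give no rate.
Golovaty~\cite{Gol} works with viscosity solutions, and Bronsard and Stoth~\cite{BS} treat the Rubinstein--Sternberg model in radial symmetry.
Takasao~\cite{T1,T2} and Poiatti~\cite{Poi} obtain varifold solutions from \eqref{eq:AC} or a penalized version of it, and Laux and Simon~\cite{LS} obtain distributional solutions assuming convergence of the energies.
Results of the second kind give a rate but require a smooth limit.
Chen, Hilhorst and Logak~\cite{CHL} and Alfaro and Alifrangis~\cite{AA} use high-order asymptotic expansions, for the models of~\cite{RS} and of Brassel and Bretin~\cite{BB} respectively, with data fitted to the expansion.
The closest work is that of Kroemer and Laux~\cite{KL}. For a smooth solution of \eqref{eq:flow} and data with relative energy $O(\eps^2)$, they prove $\sup_t\|\psi_\eps-\chi_{\Omega}\|_{L^1}\le C\eps$.
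Without the constraint, convergence past singularities is due to Evans, Soner and Souganidis~\cite{ESS}, and Alfaro, Droniou and Matano~\cite{ADM} obtained estimates of order $\eps|\log\eps|$.
We know of no rate beyond the first singular time for a model with a volume constraint.

Theorem~\ref{thm:main} below proves the estimate of~\cite{KL} through singularities, with no logarithmic loss and for data whose relative energy need not be small. Theorem~\ref{thm:second} gains one order in $\eps$ for the data constructed in~\cite{KL}.

Our proof uses comparison in place of relative energies. Once $\lambda_\eps$ is regarded as given, \eqref{eq:AC} has a comparison principle; Kim and Kwon~\cite{KK} take this view of \eqref{eq:flow} and work with the primitive of the multiplier.
We enclose $u_\eps$ between two fronts, displaced from $\Sigma(t)$ along the normal by $\rho\pm h\omega$. Here $\rho$ is a primitive of $\lambda_\eps-\lambda$, the weight $\omega$ is comparable to $1+|H|$, and $h=h(t)$.
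Conservation of mass forces $|\rho|\le C(h+\eps)$, and this closes a Gronwall inequality for $h$ whose coefficient is integrable across the singular times.

Several ingredients are borrowed. Adding a decaying constant to a traveling wave goes back to Fife and McLeod~\cite{FM} and Chen~\cite{Chen}. Barriers with curvature correctors appear in the work of Bellettini and Paolini~\cite{BP}.
Time translations were used near singularities by Hershkovits and White~\cite{HW} to exclude fattening, and by Fischer, Hensel, Marveggio and Moser~\cite{FHMM} for shrinking circles.
At the singularity itself we use the one-sided inequality for the distance function from~\cite{ESS}, which costs a displacement of order $\eps|\log\eps|$. We use it only where $|H|\gg|\log\eps|$. There a time shift of order $\eps$ pays for the displacement, and this is why no logarithm appears in the result.

\subsection{Notation}
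We write $s(x,t)=\pm\dist(x,\Sigma(t))$, with the positive sign \emph{inside} $\Omega(t)$. The velocity $V$ refers to the outer normal, $H>0$ on spheres, and $A$ is the second fundamental form.
Where $s$ is smooth, $\pi=x-s\nabla s$ is the nearest point projection, and $\bar f=f\circ\pi$ extends a function $f$ on $\Sigma(t)$.
We set $\Omega_\eps(t)=\{u_\eps(\cdot,t)>\frac12\}$.
Constants $c,C$ and the symbol $O$ are independent of $\eps$. They may depend on $W$, on the limit flow, and on the bounds assumed for the initial data.
Our $\lambda_\eps$ is $\eps$ times the multiplier in~\cite{KL}.

\section{Main results}

We assume that $W$ is smooth, vanishes at $0$ and $1$, is positive elsewhere, and satisfies $W''(0),W''(1)>0$ and $\phi(1)=1$. An example is $W(u)=18u^2(1-u)^2$. The function $g|_{[0,1]}$ is smooth, and we extend it smoothly to $\R$.
A solution of \eqref{eq:AC} is a continuous function $u_\eps\colon\R^d\times[0,T]\to[0,1]$ in $H^1(0,T;L^2)\cap L^2(0,T;H^2)$ which is classical for $t>0$ and has a continuous multiplier.

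\begin{theorem}\label{thm:main}
Let $(\Omega(t))_{t\in[0,T]}$ be a tame solution of \eqref{eq:flow} in the sense of Definition~\ref{def:tame}, and let $u_\eps$ solve \eqref{eq:AC} with admissible initial data in the sense of Definition~\ref{def:data}. Then there is $C<\infty$ such that, for all small $\eps$,
\[
\sup_{t\in[0,T]}\int_{\R^d}|\psi_\eps(x,t)-\chi_{\Omega(t)}(x)|\dL x
+\sup_{t\in[0,T]}\Big|\int_0^t(\lambda_\eps-\lambda)\dL t'\Big|\le C\eps .
\]
Moreover, if $t$ is not a singular time, then $\Omega_\eps(t)\triangle\Omega(t)$ lies within distance $C(t)\eps$ of $\Sigma(t)$ for small $\eps$.
\end{theorem}

The $L^1$ rate is optimal. Indeed, the coarea formula and the isoperimetric inequality give $\int_{\{1/4<u_\eps<3/4\}}|\nabla u_\eps|\ge c$, so the energy bound forces $|\{\frac14<u_\eps<\frac34\}|\ge c\eps$.
This obstruction comes from the width of the layer. Its position can be determined more precisely. Let $U\colon\R\to(0,1)$ be the optimal profile, centered as follows:
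\begin{equation}\label{eq:U}
U'=g(U),\qquad \int_\R z\,U'(z)^2\dL z=0 .
\end{equation}

\begin{theorem}\label{thm:second}
Let $(\Omega(t))_{t\in[0,T]}$ be a smooth solution of \eqref{eq:flow}. Suppose that the initial data have bounded energy and satisfy, for some $M<\infty$,
\[
|u_\eps(x,0)-U(s(x,0)/\eps)|\le M\eps,\qquad u_\eps(x,0)\le U((M-|x|)/\eps)\qquad(x\in\R^d).
\]
Then there is $C<\infty$ such that, for small $\eps$ and all $t\in[0,T]$,
\[
\eps\,\|u_\eps-U(s/\eps)\|_{L^\infty(\R^d)}+\|\psi_\eps-\phi(U(s/\eps))\|_{L^1(\R^d)}+\Big|\int_0^t(\lambda_\eps-\lambda)\dL t'\Big|\le C\eps^2 .
\]
The Hausdorff distance between $\{u_\eps(\cdot,t)=U(0)\}$ and $\Sigma(t)$ is at most $C\eps^2$.
\end{theorem}

For the related model of~\cite{BB}, the vanishing of the first-order term is seen in the expansions of~\cite{BB,AA}. The error estimate in~\cite{AA} requires data that match the expansion to high order, which is not needed here.

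The following lemma gives solutions to which Theorem~\ref{thm:main} applies across changes of topology.

\begin{lemma}\label{lem:balls}
Let $\Omega(0)$ be a finite union of balls whose volumes add up to $|B_{R_*}|$ and whose centers are more than $2R_*$ apart. Then a tame solution exists on $[0,T]$ for all but finitely many $T>0$. Unless all radii are equal, it has singular times when $T$ is large.
\end{lemma}

\begin{definition}\label{def:tame}
Let $0<T_1<\dots<T_m<T$, with $m\ge0$, be the \emph{singular times}. For $t\in[0,T]$ let $\Omega(t)\ne\emptyset$ be a bounded open set and $\Sigma(t)$ a compact set disjoint from it. Away from the singular times, let $\Sigma(t)=\p\Omega(t)$ be a smooth solution of \eqref{eq:flow}. Given nonempty compact sets $S_j\subset\Sigma(T_j)$, put
\[
\cM=\bigcup_t\Sigma(t)\times\{t\},\qquad S=\bigcup_jS_j\times\{T_j\},\qquad D(x,t)=\min\{1,\dist((x,t),S)\}.
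\]
The solution is \emph{tame} if the following hold for some $c,\delta>0$, $N\ge1$ and signs $\iota_j\in\{\pm1\}$.
\begin{enumerate}[(i)]
\item \emph{Continuity.} The set $\cM$ is compact, and $\chi_{\Omega(t)}(x)$ is locally constant off $\cM$. The map $t\mapsto\chi_{\Omega(t)}$ is continuous in $L^1$, and $\Sigma(t)\to\Sigma(T_j)$ in Hausdorff distance as $t\uparrow T_j$.
\item \emph{Polynomial degeneration.} Let $(x,t)\in\cM\setminus S$ and $r=cD(x,t)^N$. On the cylinder $\{|x'-x|<r,\ |t'-t|<r,\ t'\in[0,T]\}$ the function $s$ is continuous, and smooth in space with $|\nabla^ks|\le r^{-k}$ for $1\le k\le6$.
\item \emph{Mean convexity or concavity.} At the points of $\cM$ with $t\neq T_j$ and within distance $\delta$ of $S_j\times\{T_j\}$, we have $\iota_jH\ge cD^{-1/N}$.
\item \emph{Integrability.} With $a(t)=1+\max_{\Sigma(t)}\frac{|A|^2}{1+|H|}$,
\[
\int_0^Ta(t)\dL t<\infty,\qquad \sup_{t\ne T_1,\dots,T_m}\int_{\Sigma(t)}(1+|H|)\dL\Hd<\infty .
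\]
\end{enumerate}
\end{definition}

The volume of a tame solution is constant. Hence $\Hd(\Sigma(t))\ge c$ by the isoperimetric inequality, and $\lambda$ is bounded by (iv).
Every smooth solution is tame, with $m=0$ and $D=1$.
The definition prescribes neither the shape nor the dimension of the singularities, and it is designed to admit neckpinches, at which one expects $|A|\simeq H$ and $\max H\simeq|t-T_j|^{-1/2}$ up to logarithmic factors. We do not prove that volume-preserving flows with such neckpinches exist. Collisions of components are not covered.

\begin{definition}\label{def:data}
The initial data are \emph{admissible} if
\[
\sup_\eps E_\eps[u_\eps(\cdot,0)]<\infty,\qquad
\lim_{M\to\infty}\ \limsup_{\eps\to0}\ \sup_{|s(x,0)|\ge M\eps}|u_\eps(x,0)-\chi_{\Omega(0)}(x)|=0 .
\]
\end{definition}

For example, $f(s(\cdot,0)/\eps)$ is admissible for every Lipschitz function $f\colon\R\to[0,1]$ that equals $0$ near $-\infty$ and $1$ near $+\infty$. Its energy can be an arbitrarily large multiple of the area.
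The data of~\cite[Lemma~1]{KL} are shifted optimal profiles of mass $|\Omega(0)|$. By \eqref{eq:massU} below, the shift is $O(\eps^2)$ in the normalization \eqref{eq:U}, so both theorems apply to them.
On the other hand, a small relative energy gives no pointwise control, so our class of data does not contain the whole well-prepared class of~\cite{KL}. We also use more derivatives of $\Sigma(0)$ than is done there.

We now introduce the weight. We may assume that the neighborhoods in (iii) are disjoint and $\delta<1$. Choose a smooth function $\zeta(x,t)$ which vanishes outside them, satisfies $0\le\iota_j\zeta\le1$ in the $j$-th one, and equals $\iota_j$ within distance $\delta/2$ of $S_j\times\{T_j\}$. Set
\[
\omega=1+\zeta H\qquad\text{on }\Sigma(t).
\]
By (ii), the curvature and its first derivatives are bounded where $D\ge\delta/2$. With (iii) and (iv) this gives
\begin{equation}\label{eq:omega}
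\omega\ge1,\qquad \big|\omega-|H|\big|\le C,\qquad\int_{\Sigma(t)}\omega\dL\Hd\le C,\qquad |\omega-\iota_jH|\le C\ \text{ for $t$ near $T_j$}.
\end{equation}

Let $\alpha,\vartheta>0$ be small constants, to be fixed in Section~\ref{sec:comp}, and let $K=\eps^{-\alpha}$. If $t$ has distance at least $1/K$ from the singular times, then $s(\cdot,t)$ is smooth in the \emph{tube} $\{|s|\le\eps^{1/2}\}$ by (ii). Outside the tube we put $\bar\omega=1$. We call $u_\eps$ \emph{$M$-confined at time $t$} if
\[
|u_\eps(\cdot,t)-\chi_{\Omega(t)}|\le\vartheta/2\qquad\text{wherever }|s|\ge M\eps\bar\omega .
\]
On an interval $I=[t_1,t_2]$ we write $\rho(t)=\int_{t_1}^t(\lambda_\eps-\lambda)\dL t'$ and consider the estimate
\begin{equation}\label{eq:goal}
\sup_{t\in I}\big(\|\psi_\eps(\cdot,t)-\chi_{\Omega(t)}\|_{L^1}+|\rho(t)|\big)\le M'\eps .
\end{equation}
Two propositions, both under the assumptions of Theorem~\ref{thm:main}, propagate confinement between the singular times and across them.

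\begin{proposition}\label{prop:smooth}
For every $M\ge1$ there is $M'$ such that the following holds for small $\eps$. Let $I\subset[0,T]$ have length at least $1/K$ and distance at least $1/K$ from the singular times. If $u_\eps$ is $M$-confined at $t_1$, then it is $M'$-confined at $t_2$, \eqref{eq:goal} holds, and $\Omega_\eps(t)\triangle\Omega(t)\subset\{|s|\le M'\eps\bar\omega\}$ for $t\in I$.
\end{proposition}

\begin{proposition}\label{prop:sing}
For every $M\ge1$ there is $M'$ such that the following holds for small $\eps$. Let $I=[T_j-1/K,T_j+1/K]$. If $u_\eps$ is $M$-confined at $t_1$, then it is $M'$-confined at $t_2$, and \eqref{eq:goal} holds.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Definition~\ref{def:data} there is $M$ such that $u_\eps$ is $M$-confined at time $0$ for small $\eps$. Cut $[0,T]$ at the times $T_j\pm1/K$ and apply the two propositions alternately. There are $2m+1$ intervals, so all constants are independent of $\eps$. A fixed nonsingular time belongs to an interval of Proposition~\ref{prop:smooth} once $\eps$ is small, which gives the last assertion.
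\end{proof}

\section{A priori bounds and comparison}\label{sec:comp}

From now on $u=u_\eps$ and $\eps$ is small. The first estimate below is of a known type, see~\cite{BS} and~\cite[Proposition~4.3]{LS}; we include a proof for the whole space.

\begin{lemma}\label{lem:apriori}
For admissible data and all $t\in[0,T]$,
\[
\int_0^T\lambda_\eps^2\dL t'\le C,\qquad
\|\psi_\eps(\cdot,t)-\chi_{\Omega_\eps(t)}\|_{L^1}+\big||\Omega_\eps(t)|-|\Omega(0)|\big|\le C\eps .
\]
\end{lemma}

\begin{proof}
The wells are nondegenerate, so $|\psi_\eps-\chi_{\{u>1/2\}}|\le CW(u)$. By \eqref{eq:diss}, the integral of this function is $O(\eps)$. Admissibility gives $|\Omega_\eps(0)\triangle\Omega(0)|\le C\eps$, and $\int\psi_\eps$ is conserved. The second estimate follows.

Fix $t$. We have $\int(\psi_\eps+|\nabla\psi_\eps|)\le C$ and $\int\psi_\eps^2\ge|\Omega(0)|-C\eps$. On a unit cube $q$, the H\"older and Sobolev inequalities and $0\le\psi_\eps\le1$ give
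\[
\int_q\psi_\eps^2\le\|\psi_\eps\|_{L^d(q)}\|\psi_\eps\|_{L^{d/(d-1)}(q)}\le C\Big(\int_q\psi_\eps\Big)^{1/d}\int_q(\psi_\eps+|\nabla\psi_\eps|).
\]
Summing over a tiling, we find a cube with $\int_q\psi_\eps\ge c$. Let $x_0$ be its center and $B(x)=(x-x_0)(1+|x-x_0|^2)^{-1/2}$. Then $B$ and $\nabla B$ are bounded, $\nabla\cdot B>0$, and $\int\psi_\eps\nabla\cdot B\ge c$. Testing \eqref{eq:AC} with $\eps B\cdot\nabla u$ gives, for almost every $t$,
\[
\lambda_\eps\int\psi_\eps\nabla\cdot B=\int\Big(\frac\eps2|\nabla u|^2+\frac{W(u)}\eps\Big)\nabla\cdot B-\int\eps\nabla u\cdot\nabla B\,\nabla u-\int\eps\,\p_tu\,B\cdot\nabla u .
\]
Hence $\lambda_\eps^2\le C+C\int\eps(\p_tu)^2$, and \eqref{eq:diss} completes the proof.
\end{proof}

Regard $\lambda_\eps$ as given and put $\cP v=(\p_t-\Delta)v+\eps^{-2}W'(v)-\eps^{-1}\lambda_\eps g(v)$, so that $\cP u=0$. Since $U'=g(U)$ and $U''=W'(U)$, we have for $z=y(x,t)/\eps$
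\begin{equation}\label{eq:PU}
\cP\big(U(z)\big)=\frac{U'(z)}{\eps}\big((\p_t-\Delta)y-\lambda_\eps\big)-\frac{U''(z)}{\eps^2}\big(|\nabla y|^2-1\big).
\end{equation}
Note also that $|U''|+|U-\chi_{\{z>0\}}|\le CU'\le Ce^{-c|z|}$.

Choose $p_*\in(0,\frac18)$ and $\mu>0$ such that $W''\ge3\mu$ within distance $2p_*$ of the wells. Let $\mathbf 1(v)$ be the indicator function of $p_*\le v\le1-p_*$. There is $C_0$ such that, for $v\in[-p_*,1+p_*]$ and $p\in[0,p_*]$,
\begin{equation}\label{eq:alg}
\begin{aligned}
W'(v+p)-W'(v)&\ge\big(3\mu-C_0\mathbf 1(v)\big)p,\\
\eps^{-1}|\lambda_\eps|\,|g(v+p)-g(v)|&\le(\mu\eps^{-2}+C_0\lambda_\eps^2)p .
\end{aligned}
\end{equation}
By Lemma~\ref{lem:apriori}, $\exp(C_0\int_0^T\lambda_\eps^2)\le\Gamma$ for some $\Gamma$ independent of $\eps$. We fix $\vartheta=p_*/(2\Gamma)$. Given $0\le p_1\le\vartheta$ and $1\le Q\le\eps^{-1/2}$, define $p(t)\ge0$ on $[t_1,t_2]$ by
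\[
p'+(\mu\eps^{-2}-C_0\lambda_\eps^2)p=Q\eps(1+|\lambda_\eps|),\qquad p(t_1)=p_1 .
\]
Duhamel's formula and the $L^2$ bound on $\lambda_\eps$ give
\begin{equation}\label{eq:p}
p(t)\le\Gamma p_1e^{-\mu(t-t_1)/\eps^2}+CQ\eps^2\le p_*,\qquad \int_{t_1}^{t_2}p\dL t\le C\eps^2(p_1+Q\eps).
\end{equation}

\begin{lemma}\label{lem:comp}
Let $v\colon\R^d\times[t_1,t_2]\to[-p_*,1+p_*]$ be lower semicontinuous, and continuous from the left in $t$. Suppose that $u\le v+p_1$ at time $t_1$. Suppose that at every point with $t>t_1$, except on at most one time slice, $v$ is locally touched from above by a $C^{2,1}$ function $\hat v$ which satisfies at that point
\begin{equation}\label{eq:star}
\cP\hat v\ge C_0\eps^{-2}p\,\mathbf 1(v)-Q\eps(1+|\lambda_\eps|)-\mu\eps^{-2}p .
\end{equation}
Then $u\le v+p$ on $\R^d\times[t_1,t_2]$.
\end{lemma}

\begin{proof}
By \eqref{eq:alg}, \eqref{eq:star} and the equation for $p$, we have $\cP(\hat v+p)\ge0$ at the touching point. Assume first that there is no exceptional time. Let $\Lambda$ be a Lipschitz constant of $\eps^{-2}W'-\eps^{-1}\lambda_\eps(t)g$ on $[-1,2]$, uniform in $t$. Suppose that $f=e^{-(\Lambda+1)t}(u-v-p)$ has supremum $2f_0>0$. For small $\sigma>0$, the upper semicontinuous function $f-\sigma(1+|x|^2)^{1/2}$ attains a maximum larger than $f_0$, at a time $t>t_1$. This remains a local maximum when $v$ is replaced by $\hat v$. Applying $\p_t-\Delta$ there gives $0\le-f_0+d\sigma$, which is false for small $\sigma$.

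If $t_*$ is the exceptional time, we obtain the assertion for $t<t_*$, then at $t_*$ by left continuity, and we start again from $t_*$.
\end{proof}

\emph{Truncation.} Our barriers are built from functions $v_0=U(z)+\eps^2\sum_{i=1}^2c_i(x,t)F_i(z)$ with $z=y/\eps$, where $|c_i|\le\eps^{-1}$ and $|F_i|+|F_i'|+|F_i''|\le Ce^{-c|z|}$. Let $L=L_0|\log\eps|$, with $L_0$ so large that $U-\chi_{\{z>0\}}$, the $F_i$, and their first two derivatives are at most $\eps^{10}$ in modulus for $|z|\ge L/2$. Let $\eta\in C_c^\infty((-1,1))$ be even, nonincreasing on $[0,1)$, and equal to $1$ on $[-\frac12,\frac12]$. The truncation of $v_0$ is
\[
v=\chi_{\{z>0\}}+\eta(z/L)\big(v_0-\chi_{\{z>0\}}\big).
\]
In all cases we will have $|\nabla y|\le2$, and $(\p_t-\Delta)y$, $\nabla c_i$ and $(\p_t-\Delta)c_i$ will be bounded by $\eps^{-3}(1+|\lambda_\eps|)$. Where $|z|\ge L/2$, the chain rule then gives $|\cP v|\le C\eps^6(1+|\lambda_\eps|)$, and $\mathbf 1(v)=0$. So \eqref{eq:star} needs to be checked only where $|z|<L/2$, and there $v=v_0$.

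Since $|v-U(z)|\le C\eps\le\vartheta/8$, there is $C_1$ with
\begin{equation}\label{eq:C1}
C_0\mathbf 1(v)\le C_1U'(z).
\end{equation}
Fix $Z$ such that $|U-\chi_{\{z>0\}}|\le\vartheta/8$ for $|z|\ge Z$. If $p_1=\vartheta$, the initial inequality in Lemma~\ref{lem:comp} holds as soon as
\begin{equation}\label{eq:in}
u\le\vartheta/2\quad\text{on }\{z<Z\}\text{ at time }t_1 .
\end{equation}
By \eqref{eq:p}, the conclusion of the lemma implies
\begin{equation}\label{eq:out}
\Omega_\eps(t)\subset\{z>-Z\},\qquad\text{and}\qquad u\le\vartheta/2\ \text{ on }\{z\le-Z\}\ \text{ if }t\ge t_1+\eps .
\end{equation}

\emph{Symmetry.} Replace $u$, $W$, $g$, $\lambda_\eps$, $\Omega$ by $1-u$, $W(1-\cdot)$, $g(1-\cdot)$, $-\lambda_\eps$, $\R^d\setminus(\Omega\cup\Sigma)$. This preserves the form of \eqref{eq:AC}, \eqref{eq:flow} and \eqref{eq:U}. It changes the signs of $s,H,\lambda,\rho,\iota_j,\zeta$ and leaves $\omega$ and $a$ unchanged. The construction of upper barriers will not use that $\Omega$ is bounded, so it also yields lower barriers. We choose all constants to serve both problems.

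\emph{Choice of $\alpha$.} We write $O_K(X)$ for a quantity bounded by $CK^n|X|$, with $C$ and $n$ independent of $\eps$, $K$ and $\alpha$. Only finitely many exponents $n$ occur, and they depend only on $N$ and $d$. We fix $\alpha\in(0,\frac14)$ so small that each $O_K(1)$ below is at most $\eps^{-1/4}$ for $K\le\eps^{-\alpha}$ and small $\eps$.

\section{Barriers between singular times: Proof of Proposition~\ref{prop:smooth}}

In this section we allow any $K\in[1,\eps^{-\alpha}]$, and $I=[t_1,t_2]$ has distance at least $1/K$ from the singular times. In the tube, the standard formulas for the signed distance read
\begin{equation}\label{eq:s}
\p_ts=\lambda-\bar H,\qquad
(\p_t-\Delta)s=\lambda+\sum_{i}\frac{s\,\bar\kappa_i^2}{1-s\bar\kappa_i}=\lambda+s\overline{|A|^2}+O_K(s^2),
\end{equation}
where the $\kappa_i$ are the principal curvatures. By Definition~\ref{def:tame}(ii) and the first identity, all derivatives of $s$, $\bar\omega$ and $\overline{|A|^2}$ that occur below are $O_K(1)$. They contain at most one time derivative, so $\lambda$ is never differentiated. We also have
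\begin{equation}\label{eq:bar}
\nabla\bar\omega\cdot\nabla s=0,\qquad(\p_t-\Delta)\bar\omega=\overline{(\p_t^\perp-\Delta_\Sigma)\omega}+O_K(|s|),
\end{equation}
where $\p_t^\perp$ is the normal time derivative.

Let $\cL=\p_t^\perp-\Delta_\Sigma-|A|^2$. From $\p_t^\perp H=-\Delta_\Sigma V-|A|^2V$ we get $\cL H=-\lambda|A|^2$, and so
\[
\cL\omega=-(1+\zeta\lambda)|A|^2+H(\p_t^\perp-\Delta_\Sigma)\zeta-2\nabla_\Sigma\zeta\cdot\nabla_\Sigma H .
\]
The last two terms vanish where $D<\delta/2$ and are therefore bounded. By \eqref{eq:omega}, there is a constant $C_2$, \emph{independent of $K$}, such that
\begin{equation}\label{eq:Lomega}
|\cL\omega|+|A|^2\le C_2\,a(t)\,\omega .
\end{equation}

We need two correctors:
\[
F_1(z)=U'(z)\int_0^z\frac1{U'(r)^2}\int_{-\infty}^rr'\,U'(r')^2\dL r'\dL r,\qquad F_2(z)=-\tfrac12zU'(z).
\]
They satisfy
\begin{equation}\label{eq:F}
-F_1''+W''(U)F_1=-zU',\qquad -F_2''+W''(U)F_2=U''.
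\end{equation}
By \eqref{eq:U}, the inner integral in $F_1$ is $O((1+|r|)U'(r)^2)$ as $r\to\pm\infty$. Hence both correctors decay exponentially, together with their first two derivatives.

Given $h(t_1)\ge0$, define $h$ and $z$ by
\begin{equation}\label{eq:h}
h'=C_2\,a(t)(h+|\rho|)+C_1\frac p\eps,\qquad \eps z=y=s+\rho+h\bar\omega .
\end{equation}
Let $v$ be the truncation of
\[
v_0=U(z)+\eps^2c_1F_1(z)+\eps^2c_2F_2(z),\qquad c_1=\overline{|A|^2},\quad c_2=\eps^{-2}h^2|\nabla\bar\omega|^2 .
\]
As long as $|\rho|+h\le K\eps$, the set $\{|z|\le L\}$ lies in the interior of the tube, and $v=\chi_\Omega$ outside this set.

\begin{lemma}\label{lem:barrier}
There is $Q=O_K(1)$ such that $\hat v=v$ satisfies \eqref{eq:star} as long as $|\rho|+h\le K\eps$.
\end{lemma}

\begin{proof}
We have $s=\eps z-\rho-h\bar\omega=O_K(\eps(1+|z|))$ and $\rho'=\lambda_\eps-\lambda$. Thus \eqref{eq:s} and \eqref{eq:bar} give $|\nabla y|^2=1+\eps^2c_2$ and
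\[
(\p_t-\Delta)y-\lambda_\eps=\eps c_1z+J+O_K\big(\eps^2(1+z^2)\big),\qquad J=h'\bar\omega+h\overline{\cL\omega}-c_1\rho .
\]
By \eqref{eq:Lomega} and \eqref{eq:h}, $J\ge C_1p/\eps$. From \eqref{eq:PU} and the decay of $U'$,
\begin{equation}\label{eq:lead}
\cP(U(z))=\frac{U'}{\eps}J+c_1zU'-c_2U''+O_K(\eps).
\end{equation}
Next, $c_i$, $\nabla c_i$ and $\Delta c_i$ are $O_K(1)$, while $\p_tc_i=O_K(1+h'/\eps)$ and $(\p_t-\Delta)y=O_K(1+|\lambda_\eps|+h')$. Therefore
\begin{align*}
(\p_t-\Delta)\big(\eps^2c_iF_i(z)\big)
&=-c_iF_i''|\nabla y|^2+\eps c_iF_i'(\p_t-\Delta)y\\
&\quad-2\eps F_i'\nabla c_i\cdot\nabla y+\eps^2F_i(\p_t-\Delta)c_i\\
&=-c_iF_i''+O_K\big(\eps(1+|\lambda_\eps|+h')\big).
\end{align*}
Taylor's formula gives
\[
\frac{W'(v_0)-W'(U)}{\eps^2}=W''(U)\sum_ic_iF_i+O_K(\eps^2),\qquad
\frac{\lambda_\eps}\eps\big(g(v_0)-g(U)\big)=O_K(\eps|\lambda_\eps|).
\]
By \eqref{eq:F}, the correctors cancel the two middle terms in \eqref{eq:lead}. Since $h'=O_K(\eps+p/\eps)$, we arrive at
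\[
\cP v_0\ge C_1\eps^{-2}p\,U'(z)-Q\big(\eps(1+|\lambda_\eps|)+p\big)
\]
for some $1\le Q=O_K(1)$. This constant does not depend on $p$, so we may use it in the definition of $p$. Now \eqref{eq:star} follows for $|z|<L/2$ from \eqref{eq:C1} and $Q\le\mu\eps^{-2}$. The bounds above also show that the truncation argument applies for $|z|\ge L/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
Take $K=\eps^{-\alpha}$, $p_1=\vartheta$ and $h(t_1)=(M+Z)\eps$. Let $[t_1,t_3]\subset I$ be the largest interval on which $|\rho|+h\le K\eps$. At time $t_1$, the inequality $z<Z$ implies $s<-M\eps\bar\omega$, so \eqref{eq:in} holds. Lemmas~\ref{lem:comp} and~\ref{lem:barrier}, \eqref{eq:out} and symmetry give, on $[t_1,t_3]$,
\begin{equation}\label{eq:sandwich}
\{s+\rho-h\bar\omega-Z\eps>0\}\subset\Omega_\eps(t)\subset\{s+\rho+h\bar\omega+Z\eps>0\}.
\end{equation}
Integrating along normals, the two outer sets have the volumes
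\[
|\Omega(0)|+\int_{\Sigma(t)}\big(\rho\mp(h\omega+Z\eps)\big)\dL\Hd+O_K(\eps^2).
\]
By Lemma~\ref{lem:apriori}, $|\Omega_\eps(t)|=|\Omega(0)|+O(\eps)$. Using \eqref{eq:omega} and $\Hd(\Sigma(t))\ge c$, we conclude that
\[
|\rho|\le C(h+\eps),
\]
with $C$ independent of $K$. Hence $h'\le Ca(t)(h+\eps)+C_1p/\eps$. We have $a\in L^1(0,T)$, and $\int p/\eps\le C\eps$ by \eqref{eq:p}. Gronwall's lemma gives $|\rho|+h\le CM\eps$ on $[t_1,t_3]$. As $K\to\infty$, this forces $t_3=t_2$.

Now \eqref{eq:sandwich} shows that $\Omega_\eps(t)\triangle\Omega(t)\subset\{|s|\le CM\eps\bar\omega\}$. This set has volume $O(M\eps)$ by \eqref{eq:omega}, so \eqref{eq:goal} follows from Lemma~\ref{lem:apriori}. Confinement at $t_2$ follows from the second part of \eqref{eq:out} and symmetry.
\end{proof}

The same barrier gives the second-order estimate.

\begin{proof}[Proof of Theorem~\ref{thm:second}]
The data are admissible, and $\omega=1$. Take $I=[0,T]$, $K=1$, $h(0)=0$ and $p_1=(M+1)\eps$. Then $Q\le C$, and \eqref{eq:p} gives $p\le C\eps$ and $\int p\le C\eps^3$. Let $[0,t_3]\subset I$ be the largest interval on which $|\rho|+h\le\eps$. There $|v-U(z)|\le C\eps^2$, so the initial inequality in Lemma~\ref{lem:comp} holds, and we obtain
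\begin{equation}\label{eq:fine}
U\Big(\frac{s+\rho-h}\eps\Big)-C\eps\le u\le U\Big(\frac{s+\rho+h}\eps\Big)+C\eps .
\end{equation}
For each unit vector $e$, the function $U\big((M+\int_0^t\lambda_\eps-x\cdot e)/\eps\big)$ solves $\cP v=0$ by \eqref{eq:PU}, and it lies above $u$ initially. By comparison, $u\le U((C-|x|)/\eps)$. So outside a fixed large ball, both $\psi_\eps$ and $\phi(U(s/\eps))$ have integral $O(\eps^2)$. Inside this ball, the terms $\pm C\eps$ in \eqref{eq:fine} change $\phi(U)$ by at most $C(\eps U'+\eps^2)$, whose integral is $O(\eps^2)$ as well.

Integration by parts and \eqref{eq:U} give $\int_\R(\phi(U)-\chi_{\{z>0\}})\dL z=-\int_\R zU'^2\dL z=0$. Integrating along normals, we deduce that for $b=O(\eps)$
\begin{equation}\label{eq:massU}
\int_{\R^d}\phi\Big(U\Big(\frac{s+b}\eps\Big)\Big)\dL x=|\Omega(0)|+b\,\Hd(\Sigma(t))+O(\eps^2).
\end{equation}
Together with \eqref{eq:fine}, this yields
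\[
\Big|\int\psi_\eps\dL x-|\Omega(0)|-\rho\,\Hd(\Sigma(t))\Big|\le h\,\Hd(\Sigma(t))+C\eps^2 .
\]
At $t=0$ this says that the conserved mass is $|\Omega(0)|+O(\eps^2)$. Hence $|\rho|\le h+C\eps^2$. By \eqref{eq:h} and Gronwall's lemma, $|\rho|+h\le C\eps^2$, and so $t_3=T$. The $L^\infty$ and $L^1$ estimates now follow from \eqref{eq:fine} and the bounds just used.

Finally, the $L^\infty$ estimate and $U'(0)>0$ show that $u>U(0)$ where $s\ge C\eps^2$ and $u<U(0)$ where $s\le-C\eps^2$. The intermediate value theorem along normals gives the bound on the Hausdorff distance.
\end{proof}

\section{Barriers across a singular time: Proof of Proposition~\ref{prop:sing}}

\begin{proof}[Proof of Proposition~\ref{prop:sing}]
Here $K=\eps^{-\alpha}$, and constants may depend on $M$. We take $p_1=\vartheta$ and $Q=1$, and we write $O_L(X)$ for a quantity bounded by $CL^n|X|$.

\medskip
\emph{Step 1: Definition of the barrier.} Set
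\[
\tau=\iota_j(M+1)\eps,\qquad\beta=\eps L,\qquad\ell=L^{-2N}.
\]
Note that $\eps^{1/2}\ll1/K\ll\ell$. By Definition~\ref{def:tame}(iii),
\begin{equation}\label{eq:core}
\iota_jH\ge cL^2\quad\text{on }\Sigma(t)\cap\{\dist(\cdot,S_j)\le4\ell\},\quad\text{for }0<|t-T_j|\le2/K .
\end{equation}
Let $s_\tau(x,t)=s(x,t-\tau)$ and $\pi_\tau(x,t)=\pi(x,t-\tau)$. By Definition~\ref{def:tame}(ii), these are smooth in space on
\[
G=\{\dist(x,S_j)>\ell,\ |s_\tau|\le10\beta\}.
\]
On $G$, the formulas \eqref{eq:s} hold at the shifted time with $O_L$ in place of $O_K$, provided $t-\tau\ne T_j$.

Choose a smooth $\xi\colon\R^d\to[0,1]$ with $\xi=1$ where $\dist(\cdot,S_j)\le2\ell$, with $\xi=0$ where $\dist(\cdot,S_j)\ge3\ell$, and with $|\nabla^k\xi|\le C\ell^{-k}$ for $k\le2$. Define $\tilde\xi=1$ where $\dist(x,S_j)\le\ell$, $\tilde\xi=\xi\circ\pi_\tau$ on $G$, and $\tilde\xi=0$ elsewhere. Put
\begin{gather*}
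\eps z=y=s_\tau+b(t)-4\beta\tilde\xi,\\
b(t)=b_0+\int_{t_1}^t\Big(\lambda_\eps(t')-\lambda(t'-\tau)+C_1\frac{p(t')}\eps+K\eps\Big)\dL t',
\end{gather*}
where $b_0=O(\eps)$ will be fixed in Step~3. Since $\lambda$ is bounded, $\int_{t_1}^t(\lambda(t')-\lambda(t'-\tau))\dL t'=O(\tau)$. With \eqref{eq:p} and $t_2-t_1=2/K$, this gives
\begin{equation}\label{eq:b}
b=\rho+O(\eps).
\end{equation}
Let $[t_1,t_3]\subset I$ be the largest interval on which $|\rho|\le\beta$. We work on this interval, where $|b|\le2\beta$.

Our barrier is $v=\Theta(z)$, where $\Theta$ is the truncation of $U$. The function $\Theta$ is nondecreasing. Where $|s_\tau|\ge8\beta$ we have $v=\chi_{\Omega(t-\tau)}$, whatever the value of $\tilde\xi$. In the \emph{core} $\{\dist(x,S_j)<\frac32\ell\}$ we therefore have
\begin{equation}\label{eq:vcore}
v=\Theta\Big(\frac{s_\tau+b-4\beta}\eps\Big)=\Theta\Big(\frac{(s_\tau)_++b-4\beta}\eps\Big),
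\end{equation}
because both expressions vanish for $s_\tau\le\beta$.

\medskip
\emph{Step 2: The differential inequality.} We check the regularity and touching assumptions of Lemma~\ref{lem:comp}, with exceptional time $T_j+\tau$.

By Definition~\ref{def:tame}(i), $|s|$ is lower semicontinuous and continuous from the left in time, and the sign of $s$ is locally constant off $\cM$. So $s_+$ has the same two continuity properties, and by \eqref{eq:vcore} so does $v$ in the core. Where $\dist(x,S_j)>\ell$, the function $v$ is continuous. Indeed, it is locally constant if $|s_\tau|>8\beta$. Otherwise $s_\tau$ is continuous near the point by (ii), and so is $\nabla s_\tau$ by interpolation.

Now let $t\ne T_j+\tau$. If $|z|\ge L$, then $v$ is locally constant and \eqref{eq:star} is clear. So let $|z|<L$ at $(x,t)$.

If $x$ is not in the core, then $(x,t)$ is an interior point of $G$, and we put $\hat y=y$. Since $\nabla\tilde\xi\cdot\nabla s_\tau=0$, \eqref{eq:s} gives
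\begin{equation}\label{eq:yhat}
|\nabla\hat y|^2=1+O_L(\eps^2),\qquad(\p_t-\Delta)\hat y=\lambda_\eps+C_1\frac p\eps+K\eps+O_L(\eps).
\end{equation}

If $x$ is in the core, then $s_\tau(x,t)>0$. Let $x_0$ be a nearest point to $x$ on $\Sigma(t-\tau)$, and define
\[
\hat y(x',t')=s(x'-x+x_0,\,t'-\tau)+|x-x_0|+b(t')-4\beta .
\]
Since $s$ is $1$-Lipschitz in space, $\hat y\ge y$ near $(x,t)$, with equality at $(x,t)$. The flow is smooth at time $t-\tau$, so $\hat y$ is $C^{2,1}$ near $(x,t)$. At $(x_0,t-\tau)$ we have $|\nabla s|=1$ and $(\p_t-\Delta)s=V+H=\lambda(t-\tau)$. Thus \eqref{eq:yhat} holds at $(x,t)$ without error terms, however large the curvature at $x_0$ is.

In both cases $\hat v=\Theta(\hat y/\eps)$ touches $v$ from above. If $|z|<L/2$, then \eqref{eq:PU}, \eqref{eq:yhat} and $|U''|\le CU'$ give
\[
\cP\hat v\ge\frac{U'(z)}\eps\Big(C_1\frac p\eps+K\eps-O_L(\eps)\Big)\ge C_1\eps^{-2}p\,U'(z),
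\]
because $K$ exceeds every power of $L$. By \eqref{eq:C1} this implies \eqref{eq:star}. If $|z|\ge L/2$, the truncation argument applies to $\hat y$.

\medskip
\emph{Step 3: The barrier at the endpoints.} Let $t\in\{t_1,t_2\}$. At times within $|\tau|$ of $t$, the flow is smooth with bounds $O_K(1)$, and in particular $V=O_K(1)$. Outside the tube, $s_\tau$ therefore has the sign of $s$ and $|s_\tau|\ge\eps^{1/2}/2$. Inside the tube, we integrate $\p_ts=\lambda-\bar H$ and use $\p_t\bar H=O_K(1)$ and \eqref{eq:omega}:
\[
s_\tau=s+\tau\bar H+O(\tau)+O_K(\tau^2)=s+(M+1)\eps\bar\omega+O(\eps).
\]
If $\tilde\xi\ne0$ at a point of the tube, then its projection to $\Sigma(t)$ is within $4\ell$ of $S_j$, so $\bar\omega\ge cL^2\ge4L$ by \eqref{eq:core}. Hence $0\le4\beta\tilde\xi\le\eps\bar\omega$ throughout the tube. It follows that there
\begin{equation}\label{eq:ends}
s+M\eps\bar\omega+b-C_3\eps\le y\le s+(M+1)\eps\bar\omega+b+C_3\eps ,
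\end{equation}
with $C_3$ independent of $b_0$. Fix $b_0=(C_3+Z)\eps$. At time $t_1$, the inequality $z<Z$ then implies $s<-M\eps\bar\omega$, both inside and outside the tube. So \eqref{eq:in} holds, Lemma~\ref{lem:comp} applies, and \eqref{eq:out} holds on $[t_1,t_3]$.

\medskip
\emph{Step 4: The multiplier.} Let $t\in[t_1,t_3]$ with $t\ne T_j\pm\tau$, and put $\gamma=b(t)+Z\eps$, so that $|\gamma|\le3\beta$. By \eqref{eq:out},
\begin{equation}\label{eq:incl}
\Omega_\eps(t)\subset\{s_\tau+\gamma-4\beta\tilde\xi>0\}.
\end{equation}
Let $\Sigma'$ be the part of $\Sigma(t-\tau)$ at distance at least $2\ell$ from $S_j$. By \eqref{eq:core} and Definition~\ref{def:tame}(iv), the remaining part has area $O(L^{-2})$. Hence $c\le\Hd(\Sigma')\le C$. Normal coordinates over $\Sigma'$ are valid up to distance $3\beta$, with Jacobian between $\frac12$ and $2$.

If $\gamma<0$, then by \eqref{eq:incl} the set $\Omega_\eps(t)$ lies in $\Omega(t-\tau)$ and misses the inner collar of width $|\gamma|$ over $\Sigma'$. So $|\Omega_\eps(t)|\le|\Omega(0)|-c|\gamma|$, and Lemma~\ref{lem:apriori} gives $|\gamma|\le C\eps$. In any case, then, $\gamma\ge-C\eps$, and $\rho\ge-C\eps$ by \eqref{eq:b}.
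In the same way, the lower barrier, whose time shift is $-\tau$, shows that $\Omega_\eps(t)$ would contain $\Omega(t+\tau)$ and an outer collar of too large a volume unless $\rho\le C\eps$.
By continuity, $|\rho|\le C\eps$ on all of $[t_1,t_3]$. Since $C\eps<\beta$, we conclude that $t_3=t_2$, and $|b|+|\gamma|\le C\eps$ on $I$.

\medskip
\emph{Step 5: Conclusion.} By \eqref{eq:incl}, a point of $\Omega_\eps(t)\setminus\Omega(t-\tau)$ satisfies $|s_\tau|\le\gamma$ and $\tilde\xi<1$. So it lies in the outer collar of width $\gamma$ over $\Sigma'$, which has volume $O(\eps)$. Since $|\Omega_\eps(t)|=|\Omega(t-\tau)|+O(\eps)$, it follows that $|\Omega_\eps(t)\triangle\Omega(t-\tau)|\le C\eps$.
Moreover, $\int_{\Sigma}|V|\dL\Hd\le C$ by (iv), and $\Omega$ is continuous in $L^1$ at $T_j$. Thus $|\Omega(t-\tau)\triangle\Omega(t)|\le C|\tau|$.
With Lemma~\ref{lem:apriori}, this proves \eqref{eq:goal} for $t\ne T_j\pm\tau$, and then for all $t\in I$ by continuity.

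Finally, let $t=t_2$. For $M'$ large, the upper bound in \eqref{eq:ends} shows that $s\le-M'\eps\bar\omega$ implies $z\le-Z$; outside the tube this is immediate. There $u\le\vartheta/2$ by \eqref{eq:out}. By symmetry, $u$ is $M'$-confined at $t_2$.
\end{proof}

It remains to verify the examples.

\begin{proof}[Proof of Lemma~\ref{lem:balls}]
For balls with fixed centers $x_i$, \eqref{eq:flow} is the system
\[
R_i'=\lambda-\frac{d-1}{R_i},\qquad\lambda=(d-1)\frac{\sum_kR_k^{d-2}}{\sum_kR_k^{d-1}}.
\]
We solve it until some radii vanish, discard those balls, and continue. Since $\sum_kR_k^d=R_*^d$, the balls stay a positive distance apart, the largest radius is bounded below, and $\lambda$ is bounded. There are finitely many extinction times $T_j$, and we let $T$ be different from them. Let $S_j$ be the set of centers of the balls that vanish at $T_j$. Let $\Sigma(T_j)$ consist of $S_j$ and the surviving spheres, and put $\iota_j=1$. Then (i) holds.

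For a ball that vanishes at $T_j$ we have $(R_i^2)'=-2(d-1)+O(R_i)$. Hence, for $t$ near $T_j$, its boundary satisfies
\[
R_i\simeq(T_j-t)^{1/2}\simeq D,\qquad H\simeq|A|\simeq R_i^{-1},
\]
and $|\nabla^ks|\le CR_i^{1-k}$ within distance $R_i/2$ of it. The other radii are Lipschitz in time and bounded below near $T_j$. This gives (ii) and (iii) with $N=2$ and a small $c$. It also gives (iv), because $(T_j-t)^{-1/2}$ is integrable and $\int_{\p B_R}H\dL\Hd=CR^{d-2}$.

Before the first extinction, $(R_{\max}-R_{\min})'\ge(d-1)R_*^{-2}(R_{\max}-R_{\min})$. As the radii are bounded, some ball vanishes in finite time unless all radii are equal.
\end{proof}

The verification of (i)--(iv) used only the displayed scaling and the regularity of the surviving components. It applies equally when components of any shape shrink to round points, meaning that they converge smoothly to spheres after parabolic rescaling, while the other components remain smooth and stay apart.

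\end{document}
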